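\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,mathrsfs,tikz-cd,fullpage,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{notn}[equation]{Notation}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{exm}[equation]{Example}
\newtheorem{cons}[equation]{Construction}

\newcommand{\one}{\mathbf{1}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\catD}{\mathscr{D}}
\newcommand{\catS}{\mathscr{S}}
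\newcommand{\Mot}{\mathsf{M}}
\newcommand{\Loc}{\mathrm{L}}
\newcommand{\Afd}{\mathrm{Afd}}
\newcommand{\Sch}{\mathrm{Sch}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\isoto}{\xrightarrow{\sim}}
\DeclareMathOperator{\DA}{DA}
\DeclareMathOperator{\RigDA}{RigDA}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\KH}{KH}
\DeclareMathOperator{\id}{id}

\begin{document}
\title{A short proof of the motivic monodromy equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Binda, Gallauer and Vezzani that identifies rigid analytic motives with motives over the residue field carrying a monodromy operator. The main step is a formula for the motivic cohomology of a smooth affinoid, which we derive directly from the definition of analytic motives.
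\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Degenerations and monodromy}
When a smooth variety degenerates, its cohomology is described by an object on the special fiber together with a nilpotent operator. Limit mixed Hodge structures, Weil--Deligne representations and Hyodo--Kato cohomology all have this form. The main theorem of Binda, Gallauer and Vezzani~\cite{BGV} says that the operator exists before any cohomology theory is chosen. Their constructions of Hyodo--Kato cohomology and of the Clemens--Schmid complex start from it.

Let $K$ be a complete non-archimedean field with residue field~$k$. Write $\DA(k)$ and $\RigDA(K)$ for algebraic and rigid analytic \'etale motives with rational coefficients. Lifting a smooth variety and passing to its rigid generic fiber defines a functor $\xi\colon\DA(k)\to\RigDA(K)$, with right adjoint~$\chi$. Let $\RigDA_{\gr}(K)$ be the localizing subcategory generated by its image. Finally, let $\DA_N(k)$ consist of the motives $M\in\DA(k)$ equipped with an ind-nilpotent map $N\colon M\to M(-1)$.

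\begin{thm}[Binda--Gallauer--Vezzani]\label{thm:main}
Suppose that $k$ is perfect and that the value group of $K$ has rational rank one.
\begin{enumerate}
\item Each pseudo-uniformizer $\varpi$ gives a symmetric monoidal equivalence
\[
\RigDA_{\gr}(K)\simeq\DA_N(k),\qquad M\mapsto(\Psi M,N_{\Psi M}),
\]
under which $\xi$ becomes $M\mapsto(M,0)$ and $\chi$ becomes $(M,N)\mapsto\fib(N)$.
\item If $K$ is algebraically closed, then $\RigDA_{\gr}(K)=\RigDA(K)$.
\end{enumerate}
\end{thm}

Thus $\RigDA(C)\simeq\DA_N(k)$ for every complete algebraically closed $C$ with value group~$\Q$. This covers $\CC_p$, $\CC_p^\flat$, the completed algebraic closure of $\CC(\!(t)\!)$, and their spherical completions. Part~(1) is the more general form given in \cite[\S4.1]{BGV}.

\subsection{Earlier proofs}
The proof in \cite{BGV} combines a Koszul duality argument with three results on analytic motives: the description of $\RigDA_{\gr}(K)$ as modules over $\chi\one$ \cite[Theorem~3.3.3]{AGV}, generation by motives of good reduction \cite[Theorem~3.7.21]{AGV}, and the computation of $\chi\one$ \cite[\S3.8]{AGV}, \cite[Theorem~3.13]{AyWeil}. These come out of the theory of motives over general rigid spaces, and most of the work lies there. For instance, the comparison of $\chi\one$ with its algebraic counterpart first constructs a section of the comparison map \cite[Proposition~3.8.21]{AGV}, and then studies the resulting projector by desingularization and purity. Earlier descriptions in terms of unipotent motives are due to Ayoub~\cite{AyRig} and Vezzani~\cite{Vez}; see \cite{BV} for a survey.

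Scholze~\cite{Sch} obtains an integral version for his Berkovich motives, focusing on the completed algebraic closure of $\overline{\mathbb{F}}_p(\!(t)\!)$. It comes after the foundations of that theory, which include a cancellation theorem and a $K$-theoretic comparison with Voevodsky's motives.

\subsection{Summary of the argument}
We use no structure theorem about analytic motives, and no analytic motives over a base other than~$K$. In their place we prove the following formula (see Theorem~\ref{thm:unit}), where $R\Gamma(-,\Q(n))$ is the algebraic motivic cohomology of a ring.

\begin{thm}\label{thm:square}
Let $K$ be any complete non-archimedean field, $R$ a smooth affinoid $K$-algebra and $R^\circ$ its ring of power-bounded elements. For $n\geq0$ there is a natural pushout square
\[
\begin{tikzcd}
R\Gamma(R^\circ,\Q(n))\ar[r]\ar[d]&R\Gamma(R,\Q(n))\ar[d]\\
R\Gamma(R^\circ\otimes_{\mcO_K}k,\Q(n))\ar[r]&\map_{\RigDA(K)}(\Mot(\Spa R),\one(n)).
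\end{tikzcd}
\]
\end{thm}

Algebraic motivic cohomology is the unit object on the site of all schemes, and restriction along each of $R\mapsto R^\circ$, $R$, $R^\circ\otimes k$ preserves motivic equivalences. So \emph{each of the three algebraic corners localizes to the analytic unit}, and hence so does their pushout. On the other hand, the pushout is unchanged by blowing up or completing along the special fiber, which implies that it is already local. This observation is the main simplification. It involves neither desingularization nor purity.

For $R$ of good reduction the formula identifies $\chi\one$ with the algebraic motive $i^*j_*\one$. Absolute purity shows that the latter is $\one\oplus\one(-1)[-1]$, and part~(1) follows formally. Part~(2) is a short induction on the semistable models supplied by Temkin's local uniformization theorem~\cite{Tem}.

\begin{rmk}
The shape of the square is borrowed from continuous $K$-theory (see \cite{KST}) and from Scholze's description of his sheaf $\overline{K}$ in the case of good reduction~\cite{Sch}. That $i^*j_*\one$ on a model computes analytic cohomology is the content of \cite[\S3.8]{AGV}. Section~\ref{sec:formal} is a condensed form of the argument in \cite[\S2]{BGV}, which builds on \cite{Ras,Bar,MNN}. The use of alterations and purity in Section~\ref{sec:purity} is standard, and the result is a case of Ayoub's computation in \cite[\S3]{AyWeil}. The reduction from semistable models to annuli follows the pattern of \cite[Th\'eor\`eme~2.5.34]{AyRig} and \cite[Proposition~3.29]{BKV}. We prove all of these steps.
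\end{rmk}

\subsection{Organization}
Section~\ref{sec:formal} gives a criterion for a category to be $\DA_N(k)$. Section~\ref{sec:unit} proves Theorem~\ref{thm:square}. Section~\ref{sec:proof} checks the criterion and proves Theorem~\ref{thm:main}.

\subsection*{Notation and conventions}
Categories are $\infty$-categories, monoidal means symmetric monoidal, and $\map$ is the mapping spectrum. The absolute value of $K$ is non-trivial. We write $\mcO$ for the valuation ring and $\mfm$ for its maximal ideal, and we fix $0\neq\varpi\in\mfm$. A hat denotes $\varpi$-adic completion. Schemes are quasi-compact, quasi-separated and of finite Krull dimension. The fibers of an $\mcO$-scheme are denoted by $j\colon Y_K\to Y$ and $i\colon Y_k\to Y$. Since coefficients are rational, the homotopy invariants $(-)^G$ of a finite group action form a direct summand and commute with exact functors.

A unit $x$ on a scheme has a class $[x]\colon\one(-1)[-1]\to\one$, which is compatible with pullback and satisfies $[xy]=[x]+[y]$. We use the following standard facts on \emph{algebraic} motives.
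\begin{enumerate}
\item[(A1)] \emph{Localization and base change.} For a closed immersion $i$ with quasi-compact open complement~$j$, the functor $i_*$ is fully faithful and $j_!j^*\to\id\to i_*i^*$ is a cofiber sequence. Direct images along projective morphisms commute with base change. See \cite{AySix} and \cite[Appendix~C]{Hoy}.
\item[(A2)] \emph{Continuity.} The twists of motives of smooth $S$-schemes are compact generators of $\DA(S)$, and $\DA(-)$ takes cofiltered limits with affine transition maps to colimits \cite[Propositions~2.5.11 and~3.2.3]{AGV}. In particular, if $g$ is such a limit of morphisms $g_\alpha$, then $g_*\one$ is the colimit of the pullbacks of the $g_{\alpha*}\one$.
\item[(A3)] \emph{Duality and symmetry.} Compact motives over a field are dualizable \cite{Riou}. The symmetry of $\one(1)^{\otimes2}$ is the identity \cite[Lemme~11.5]{AyEt}.
\item[(A4)] \emph{$K$-theory.} Naturally in a ring $A$, homotopy $K$-theory decomposes as
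\[
\KH(A)\otimes\Q\simeq\bigoplus_{n\in\Z}\map_{\DA(A)}(\one,\one(n)[2n]).
\]
See \cite{Cis} and \cite[\S14.1, Theorem~16.2.18]{CD} for noetherian rings; the general case follows by continuity.
\item[(A5)] \emph{Absolute purity.} If a function $x$ on a regular scheme cuts out a regular divisor, with inclusion $\iota$ and open complement~$g$, there is a cofiber sequence $\one\to g_*\one\xrightarrow{\partial}\iota_*\one(-1)[-1]$ with $\partial[x]=1$. See \cite[Theorem~14.4.1]{CD} and \cite[\S7]{AyEt}.
\end{enumerate}
The other external results are stated where they are used.

\section{Monodromy operators as modules}\label{sec:formal}

We recall the target of the equivalence, with the monoidal structure used in \cite{BGV}, and characterize it.

\begin{dfn}
Let $D=\one\oplus\one(-1)$ be the split square-zero algebra in $\DA(k)$. Its multiplication gives a tensor product on triples $(M,M',M\to D\otimes M')$. The triples for which the component $M\to M'$ is invertible are the pairs $(M,N\colon M\to M(-1))$. Colimits of pairs are computed on underlying motives, a tensor product carries the operator $N_1\otimes\id+\id\otimes N_2$, and
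\begin{equation}\label{eq:maps}
\map((M_1,N_1),(M_2,N_2))=\fib\bigl(\map(M_1,M_2)\to\map(M_1,M_2(-1))\bigr),
\end{equation}
where the arrow is $f\mapsto N_2f-f(-1)N_1$. The full monoidal subcategory $\DA_N(k)$ is defined by the condition $\colim(M\xrightarrow{N}M(-1)\xrightarrow{N}\cdots)=0$.
\end{dfn}

\begin{prop}\label{prop:criterion}
Let $\Phi\colon\DA(k)\to\catD$ be a colimit-preserving monoidal functor to a stable presentably monoidal category. Suppose that its right adjoint $\Gamma$ is conservative and preserves colimits. Then any map $e\colon\one(-1)[-1]\to\Gamma\one$ for which
\[
(1,e)\colon\one\oplus\one(-1)[-1]\to\Gamma\one
\]
is invertible determines a monoidal equivalence $\catD\simeq\DA_N(k)$ taking $\Phi$ to $M\mapsto(M,0)$.
\end{prop}

\begin{proof}
Let $\Lambda$ be the free commutative algebra on $\one(-1)[-1]$. By (A3) the symmetric powers of $\one(-1)[-1]$ vanish in degrees $\geq2$, so $e$ extends to an equivalence of algebras $\Lambda\isoto\Gamma\one$. Its adjoint $\Phi\Lambda\to\one$ defines a monoidal functor under $\DA(k)$,
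\[
\Mod_\Lambda(\DA(k))\to\catD,\qquad P\mapsto\Phi P\otimes_{\Phi\Lambda}\one .
\]
Its right adjoint lifts $\Gamma$, so it is conservative and preserves colimits. On a free module $\Lambda\otimes M$ the unit of this adjunction is the projection map $\Gamma\one\otimes M\to\Gamma\Phi M$, which is invertible for dualizable~$M$. These modules generate by (A2) and (A3). Hence the functor is fully faithful with conservative right adjoint, and is an equivalence.

It remains to see that $M\mapsto(M,0)$ satisfies the same hypotheses. By \eqref{eq:maps} its right adjoint is $(M,N)\mapsto\fib(N)$, which preserves colimits. If $\fib(N)=0$, then $N$ is invertible and ind-nilpotent, so $M=0$. Finally $\fib(0\colon\one\to\one(-1))=\one\oplus\one(-1)[-1]$, and we take for $e$ the inclusion of the second summand.
\end{proof}

\begin{rmk}
The compact objects of $\DA_N(k)$ are exactly the pairs $(M,N)$ with $M$ compact and $N$ arbitrary. Indeed, motivic cohomology of smooth varieties vanishes in negative weights, so $\Hom(M,M(-n))=\Hom(M\otimes M^\vee,\one(-n))=0$ for $n\gg0$. Such a pair is therefore nilpotent, and it is compact by \eqref{eq:maps}. These pairs form a thick subcategory containing the generators $(M,0)$.
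\end{rmk}

\section{The analytic unit as a pushout}\label{sec:unit}

In this section there is no assumption on the residue field or the value group of~$K$.

\subsection{Motivic spectra on three sites}

\begin{notn}
We consider three kinds of categories, each with the \'etale topology and a ring object~$I$.
\begin{itemize}
\item $\Afd$ is the category of smooth affinoids over~$K$, with $I=\B^1$. Thus $I(R)=R^\circ$, and the group of units $I^\times$ is the circle $\T=\{|t|=1\}$.
\item $\Sm/S$ is the category of smooth schemes over a scheme $S$, with $I=\A^1$.
\item $\Sch$ is the category of all $\mcO$-schemes (of size at most a fixed sufficiently large cardinal), with $I=\A^1$.
\end{itemize}
Presheaves take values in the derived category of~$\Q$ and are tensored objectwise. On these sites \'etale sheaves are hypercomplete, because coefficients are rational and dimensions are finite \cite[Lemma~2.4.18, \S3.2]{AGV}. We put $T=\Q[I^\times]/\Q[\{1\}]$.
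\end{notn}

\begin{dfn}
A presheaf is \emph{null} if it lies in the localizing subcategory generated by the presheaves with zero homology sheaves and by those of the form $\ker(\Q[I]\to\Q)\otimes F$. Null presheaves form a tensor ideal, whose right orthogonal consists of the $I$-invariant sheaves. A \emph{motivic equivalence} is a map with null cofiber.

A \emph{prespectrum} is a sequence of presheaves $P=(P_n)_{n\geq0}$ with maps $T\otimes P_n\to P_{n+1}$. An example is $\Sph=(T^{\otimes n})_n$. It is a \emph{motivic spectrum} if each $P_n$ is an $I$-invariant sheaf and the adjoint maps
\[
P_n(X)\to\fib\bigl(P_{n+1}(X\times I^\times)\to P_{n+1}(X)\bigr)
\]
are invertible. We write $\Loc$ for the localization onto motivic spectra, and call the maps it inverts \emph{stable equivalences}.
\end{dfn}

This is the usual model for inverting $T=\one(1)[1]$ \cite[Corollary~2.22]{Rob}. Since affinoids form a basis of the topology, motivic spectra on $\Afd$ make up $\RigDA(K)$. Those on $\Sm/S$ make up $\DA(S)$. In both cases the unit is $\Loc\Sph$.

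\begin{rmk}\label{rmk:kernel}
The kernel of $\Loc$ is the localizing subcategory generated by the prespectra $P$ such that $P_n$ is null for $n\gg0$. Indeed, for such $P$ and a motivic spectrum $M$ we have $\map(P,M)=\lim_n\map(P_n,M_n)=0$. Conversely, a prespectrum is motivic if it is right orthogonal to the free prespectra on null presheaves and to the prespectra concentrated in one level.
\end{rmk}

\begin{rmk}\label{rmk:covers}
The \'etale topology on $\Afd$ is generated by torsors under finite groups and by the standard rational covers $X=\bigcup_l\{|f_m|\leq|f_l|\text{ for all }m\}$, where $f_0,\dots,f_d$ generate the unit ideal; see \cite[\S3]{dJvdP} or \cite[Proposition~8.2.20]{KL}. Both classes are stable under base change. So a presheaf vanishing on $\emptyset$ is a sheaf if and only if it has descent for these two classes. These conditions involve only finite limits and invariants under finite groups. In particular, colimits in $\RigDA(K)$ are computed objectwise.
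\end{rmk}

We need one familiar example of a motivic equivalence.

\begin{lemma}\label{lem:annulus}
Let $a$ be an invertible function on $X\in\Afd$ with $|a|\leq1$. The inclusions
\[
X\times\T\subseteq\{|a|\leq|t|\leq1\}\qquad\text{and}\qquad X\times\T\subseteq X\times\Gm^{\an}
\]
induce motivic equivalences.
\end{lemma}

\begin{proof}
Cover $X\times\PP^{1,\an}$ by $\{|t|\leq1\}$ and $\{|t|\geq1\}$. This cover refines the one by $\{|t|\leq1\}$ and $\{|t|\geq|a|\}$, and the one by $\{t\neq\infty\}$ and $\{t\neq0\}$. Scaling $t$ or $t^{-1}$ by $\B^1$ contracts each of these open sets onto a copy of~$X$. Comparing the Mayer--Vietoris squares gives the claim for the intersections.
\end{proof}

\subsection{Restriction from the site of all schemes}
Let $H=\Loc\Sph$, computed on $\Sch$. Let $\catS$ be $\Afd$ or $\Sm/S$, and let $u\colon\catS\to\Sch$ be a functor. We write $u^*$ for precomposition with~$u$. A map of presheaves of rings $I\to u^*\A^1$ induces $T\to u^*T$, so that $u^*$ extends to prespectra and there is a map $\Sph\to u^*\Sph$.

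\begin{lemma}\label{lem:restriction}
Given $u$ and $I\to u^*\A^1$ as above, suppose that
\begin{enumerate}
\item[(a)] every \'etale cover of $u(X)$ is refined by the image of an \'etale cover of~$X$;
\item[(b)] $\Q[I^\times]\to\Q[u^*\Gm]$ is a motivic equivalence.
\end{enumerate}
Then $\Sph\to u^*H$ is a stable equivalence.
\end{lemma}

\begin{proof}
The functor $u^*$ on presheaves preserves colimits and tensor products. By (a) it preserves the vanishing of homology sheaves. Multiplication $I\times u^*\A^1\to u^*\A^1$ is a homotopy from zero to the identity, so $\ker(\Q[u^*\A^1]\to\Q)$ is null. Hence $u^*$ preserves null presheaves, and by Remark~\ref{rmk:kernel} it preserves stable equivalences. In particular $u^*\Sph\to u^*H$ is one. By (b), the map $\Sph\to u^*\Sph$ is a motivic equivalence in each level.
\end{proof}

\begin{exm}\label{exm:small}
Let $u\colon\Sm/S\to\Sch$ be the forgetful functor, for $S\in\Sch$. Then $u^*H$ is a motivic spectrum, so we recover the known fact that $H$ restricts to the unit of $\DA(S)$. In particular $H_n(S)=\map_{\DA(S)}(\one,\one(n)[n])$.
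\end{exm}

\subsection{Gluing the two fibers}

\begin{cons}\label{cons:E}
Define motivic spectra on $\Sch$ by
\[
H'(Y)=\fib\bigl(H(Y)\to H(Y_k)\bigr),\qquad E(Y)=H(Y_K)\sqcup_{H(Y)}H(Y_k).
\]
There is a cofiber sequence $H'(Y)\to H(Y_K)\to E(Y)$. By Example~\ref{exm:small} and (A1), its restriction to $\Sm/Y$ is
\begin{equation}\label{eq:E}
j_!\one\to j_*\one\to E_Y=i_*i^*j_*\one\qquad\text{in }\DA(Y).
\end{equation}
We write $E(A)$ for $E(\Spec A)$, and similarly for~$H$.
\end{cons}

\begin{lemma}\label{lem:invariance}
The spectrum $E$ has the following properties.
\begin{enumerate}
\item Let $f\colon Y'\to Y$ be projective or integral, with $Y$ affine. Let a finite group $G$ act on $Y'$ over~$Y$ so that $f_K$ is a $G$-torsor. Then $E_Y\isoto(f_*E_{Y'})^G$, and so $E(Y)\isoto E(Y')^G$.
\item Let $A\to B$ be a map of $\varpi$-torsion-free $\mcO$-algebras with $A/\varpi\isoto B/\varpi$. Then $E(A)\isoto E(B)$.
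\end{enumerate}
\end{lemma}

\begin{proof}
(1) We check the same claim for the first two terms of \eqref{eq:E}. For $j_*\one$ it is \'etale descent. The map $j_!\one\to(f_*f^*j_!\one)^G$ is invertible after $j^*$, again by \'etale descent. After $i^*$ both sides vanish. For projective $f$ this is base change (A1). An integral $f$ is a cofiltered limit of finite morphisms $f_\alpha$, and then $f_*f^*=\colim f_{\alpha*}f_\alpha^*$ by (A2).

(2) There is a cofiber sequence
\[
H(A\otimes_\mcO k)\to E(A)\to\cofib\bigl(H(A)\to H(A[1/\varpi])\bigr).
\]
The first term is the same for $A$ and $B$. For the last term, (A4) reduces us to the same assertion for~$\KH$, which is the usual excision argument. By the localization theorem \cite[Theorem~7.4]{TT}, inverting $\varpi$ induces a map on non-connective $K$-theory whose fiber is the $K$-theory of perfect complexes supported on $V(\varpi)$. This category is generated, as a thick subcategory, by the Koszul complex $A/\varpi$. Base change to $B$ takes this generator to $B/\varpi$ and preserves its endomorphism complex, so it is an equivalence. Apply this to $A[\Delta^m]\to B[\Delta^m]$ for all $m$ and take the geometric realization.
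\end{proof}

\begin{cor}\label{cor:model}
Let $A$ be a $\varpi$-torsion-free algebra of finite type over $R_0^\circ$, where $R_0$ is a smooth affinoid algebra. If $R=\widehat A[1/\varpi]$ is smooth, then $E(A)\isoto E(R^\circ)$.
\end{cor}

\begin{proof}
A finite map of affinoid algebras is integral on power-bounded elements \cite[\S6.3.4]{BGR}. Generators of $A$ give a surjection $R_0\langle t_1,\dots,t_d\rangle\to R$, so $R^\circ$ is integral over $\widehat A$. Apply Lemma~\ref{lem:invariance}(2) to $A\to\widehat A$, and Lemma~\ref{lem:invariance}(1) with $G=1$ to $\widehat A\to R^\circ$.
\end{proof}

\subsection{Identification of the unit}
Theorem~\ref{thm:square} is the following statement, read in level~$n$.

\begin{thm}\label{thm:unit}
The prespectrum $E^\circ\colon R\mapsto E(R^\circ)$ on $\Afd$ is a motivic spectrum, and $\Sph\to E^\circ$ identifies it with the unit of $\RigDA(K)$.
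\end{thm}

\begin{proof}
\emph{Step 1: $\Sph\to E^\circ$ is a stable equivalence.} Let $u_\circ,u_K,u_k\colon\Afd\to\Sch$ send $\Spa R$ to the spectra of $R^\circ$, $R$ and $R^\circ/\mfm R^\circ$. Each of these rings receives a map from $I(R)=R^\circ$, and
\[
E^\circ=u_K^*H\sqcup_{u_\circ^*H}u_k^*H
\]
as prespectra under $\Sph$. It suffices to check the hypotheses of Lemma~\ref{lem:restriction} for the three functors, since then $\Loc E^\circ\simeq\one\sqcup_\one\one=\one$.

Consider (a), where we may assume that the cover consists of affine schemes. For $u_K$, analytify the cover and refine it by affinoids. For $u_\circ$, an \'etale cover $\{R^\circ\to B_l\}$ is refined by the image of the \'etale cover $\{R\to\widehat B_l[1/\varpi]\}$. For $u_k$, lift the given \'etale algebras to \'etale $R^\circ$-algebras \cite[Tag~04D1]{Stacks}. The lifts cover $\Spec R^\circ$, because $\mfm R^\circ$ lies in the Jacobson radical, and we are in the previous case.

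Consider (b). We have $u_\circ^*\Gm=\T$. For $u_K^*\Gm=\Gm^{\an}$ use Lemma~\ref{lem:annulus}. Finally $u_k^*\Gm$ is the quotient presheaf $\T/U$, where $U(R)=1+\mfm R^\circ$. The homotopy $(t,1+x)\mapsto1+tx$ shows that $\Q[U]\to\Q$ is a motivic equivalence. By the bar construction, so is
\[
\Q[\T]\to\Q[\T]\otimes_{\Q[U]}\Q=\Q[\T/U].
\]

\emph{Step 2: $E^\circ$ is a motivic spectrum.} Corollary~\ref{cor:model} gives
\[
E(R^\circ[t])\isoto E^\circ(R\langle t\rangle),\qquad E(R^\circ[t^{\pm1}])\isoto E^\circ(R\langle t^{\pm1}\rangle).
\]
So $\B^1$-invariance and the invertibility of the adjoint structure maps follow from the corresponding properties of~$E$. For descent we use Remark~\ref{rmk:covers}; clearly $E^\circ(\emptyset)=0$. If $R\to R'$ is a $G$-torsor, then $R^\circ\to(R')^\circ$ is integral, and $E^\circ(R)\isoto E^\circ(R')^G$ by Lemma~\ref{lem:invariance}(1).

Now take the standard rational cover given by $f_0,\dots,f_d\in R$. Let $Y\subseteq\PP^d_{R^\circ}$ be the schematic closure of the $R$-point $(f_0:\dots:f_d)$. By Lemma~\ref{lem:invariance}(1) and Zariski descent,
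\[
E(R^\circ)\isoto E(Y)\isoto\lim_{\emptyset\neq J\subseteq\{0,\dots,d\}}E(A_J),
\]
where the $\Spec A_J$ are the intersections of the standard affine charts of~$Y$. The $A_J$ are $\varpi$-torsion-free, and the $\Spa\widehat A_J[1/\varpi]$ are the intersections of the members of the rational cover. Corollary~\ref{cor:model} turns the display into the descent condition for~$E^\circ$.
\end{proof}

\section{Analytic motives and the special fiber}\label{sec:proof}

\subsection{The functors \texorpdfstring{$\xi$ and $\chi$}{xi and chi}}

\begin{cons}\label{cons:chi}
Let $S$ be an affine $\mcO$-scheme of finite type with smooth generic fiber. For $X=\Spec A$ smooth over~$S$, put $X^{\rig}=\Spa\widehat A[1/\varpi]$. This preserves \'etale covers and their \v Cech nerves, and turns products with $\A^1$ and $\Gm$ into products with $\B^1$ and~$\T$. Since sheaves are determined on affine schemes, each $M\in\RigDA(K)$ defines
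\[
M_S\in\DA(S),\qquad M_S(X)=M(X^{\rig}).
\]
The formation of $M_S$ commutes with colimits in $M$ (Remark~\ref{rmk:covers}) and with smooth pullback in~$S$. We have $j^*M_S=0$, as $X^{\rig}$ is empty when $\varpi$ is invertible on~$X$.

For $S=\Spec\mcO$, the functor $M\mapsto M_\mcO$ is right adjoint to the monoidal functor $\DA(\mcO)\to\RigDA(K)$ induced by $X\mapsto X^{\rig}$. The latter kills the image of $j_!$, so by (A1) it factors as $\xi\circ i^*$ with $\xi$ monoidal. This is the functor $\xi$ of the introduction. Its right adjoint satisfies $i_*\chi M=M_\mcO$, and therefore preserves colimits.
\end{cons}

\begin{cor}\label{cor:chi}
There is an equivalence $\chi\one\simeq i^*j_*\one$ of objects under $\one$ in $\DA(k)$.
\end{cor}

\begin{proof}
For $A$ smooth over $\mcO$, the natural map $E(A)\to E^\circ(\widehat A[1/\varpi])$ is invertible by Corollary~\ref{cor:model}. As $A$ varies, its source is $i_*i^*j_*\one$ by \eqref{eq:E}, and its target is $i_*\chi\one$ by Theorem~\ref{thm:unit}.
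\end{proof}

\subsection{Purity for a valuation ring}\label{sec:purity}
The computation of $i^*j_*\one$ is algebraic. We start with normal crossings.

\begin{lemma}\label{lem:snc}
Let $x_1,\dots,x_r$ be part of a regular system of parameters of a regular local ring~$A$. Let $g$ be the inclusion of $\Spec A[1/x_1\cdots x_r]$, and let $s$ be a field-valued point above the closed point. Then $Q=s^*g_*\one$ is free on the products $[x_J]=\prod_{l\in J}[x_l]$, that is,
\[
\bigoplus_{J\subseteq\{1,\dots,r\}}\one(-|J|)[-|J|]\isoto Q.
\]
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Let $Q'$ and $Q''$ be the objects attached to $x_1,\dots,x_{r-1}$ in $A$ and in $A/x_r$. Applying (A5) to $x_r$ on $\Spec A[1/x_1\cdots x_{r-1}]$ gives a cofiber sequence
\[
Q'\to Q\xrightarrow{\partial}Q''(-1)[-1].
\]
The composite of $\partial$ with multiplication $[x_r]\colon Q'(-1)[-1]\to Q$ is induced by the restriction map $Q'\to Q''$. By induction this map takes a basis to a basis. Hence $Q=Q'\oplus Q'\cdot[x_r]$.
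\end{proof}

\begin{prop}\label{prop:purity}
If $k$ is perfect and the value group of $K$ has rational rank one, then
\[
(1,[\varpi])\colon\one\oplus\one(-1)[-1]\isoto i^*j_*\one\qquad\text{in }\DA(k).
\]
\end{prop}

\begin{proof}
Let $V$ be the valuation ring of a separable closure $K^s$, with residue field $\bar k$, and let $Q\in\DA(\bar k)$ be the object $i^*j_*\one$ formed over~$V$. Fix a compact $M\in\DA(k)$. For a motive $P$ over an extension $k'$ of~$k$, put $h(P)=\bigoplus_{m,n}\Hom(M_{k'},P(n)[m])$. We must show that the map in the statement becomes bijective after applying~$h$.

\emph{Step 1: approximation.} De Jong's theorem \cite[Theorems~4.1 and~8.2]{dJ} says that, for a domain $B$ of finite type over $\Z$ and $0\neq b\in B$, there is a generically \'etale alteration $X\to\Spec B$ with $X$ regular and $\{b=0\}$ supported on a strict normal crossings divisor. Apply it to $b=\varpi$ in a finitely generated subring $B\subseteq V$. Embed the function field of $X$ in $K^s$ over~$B$. By properness we get $\Spec V\to X$, and the local ring at the image of the closed point is a subring of $V$ containing~$B$. Thus $V$ is a filtered union of regular local rings $A_\alpha$, dominated by~$V$, in each of which
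\[
\varpi=w\,x_1^{e_1}\cdots x_r^{e_r},\qquad w\in A_\alpha^\times,\quad r\geq1,\quad e_l\geq1,
\]
with $x_1,\dots,x_r$ part of a regular system of parameters. By (A2), $Q=\colim Q_\alpha$, where $Q_\alpha\in\DA(\bar k)$ is the object of Lemma~\ref{lem:snc} for~$A_\alpha$.

\emph{Step 2: the computation over $V$.} We claim that
\begin{equation}\label{eq:h}
h(\one_{\bar k})^{\oplus2}\to h(Q)=\colim h(Q_\alpha),\qquad(a,b)\mapsto a+b[\varpi],
\end{equation}
is bijective. By the rank assumption, some positive power of each $x_l$ is a power of $\varpi$ times a unit of~$V$. The class of a unit in $Q$ is that of its residue. Hence $[x_l]=c_l+q_l[\varpi]$ in~$Q$, with $q_l\in\Q$ and $c_l$ a class over~$\bar k$. Since $[\varpi]^2=0$ by (A3), Lemma~\ref{lem:snc} gives surjectivity. If $a+b[\varpi]$ vanishes, it vanishes in some $h(Q_\alpha)$, where it equals
\[
(a+b[\bar w])+\sum_le_l\,b\,[x_l].
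\]
Lemma~\ref{lem:snc} gives $e_1b=0$, so $b=0$ and then $a=0$.

\emph{Step 3: descent.} Let $G=\Gal(K^s/K)$. Apply Lemma~\ref{lem:invariance}(1) to the valuation rings of the finite Galois extensions of~$K$ and pass to the colimit by (A2). This gives $h(i^*j_*\one)=h(Q)^G$. As $G$ surjects onto $\Gal(\bar k/k)$, \'etale descent likewise gives $h(\one_k)=h(\one_{\bar k})^G$. The map \eqref{eq:h} is equivariant because $\varpi\in K$, and we conclude by taking invariants.
\end{proof}

\subsection{Generation over an algebraically closed field}

\begin{prop}\label{prop:generation}
If $K$ is algebraically closed, then $\chi\colon\RigDA(K)\to\DA(k)$ is conservative.
\end{prop}

\begin{proof}
Suppose $\chi M=0$. For $0\neq a\in\mcO$ and $r\geq0$, put
\[
S_r=\Spec\mcO[x_0,\dots,x_r]/(x_0\cdots x_r-a).
\]
Temkin's theorem \cite[Corollary~3.3.2]{Tem} says that every smooth affinoid over $K$ has an \'etale cover with a strictly semistable formal model. Such a model is Zariski locally \'etale over the completion of some $S_r\times\A^d$. Lifting these \'etale algebras from their reductions modulo~$\varpi$, we see that every object of $\Afd$ is covered by affinoids $X^{\rig}$ with $X$ smooth over some~$S_r$. By hypercompleteness it suffices to show that $M_{S_r}=0$ for all $a$ and~$r$.

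We use induction on~$r$. For $r=0$ we have $M_{S_0}=i_*\chi M=0$. For $r>0$, consider
\[
q\colon S_r\to S_{r-1},\qquad(x_0,\dots,x_r)\mapsto(y_0,\dots,y_{r-1})=(x_0x_r,x_1,\dots,x_{r-1}).
\]
The pair $(q,x_r)$ identifies $\{x_r\neq0\}$ with $S_{r-1}\times\Gm$. So $M_{S_r}$ vanishes on this open set, and by symmetry on every $\{x_l\neq0\}$. If $a$ is a unit, these sets cover $S_r$. Otherwise their complement is the origin $o\colon\Spec k\to S_r$ of the special fiber, and $M_{S_r}=o_*P$ for some $P\in\DA(k)$ by (A1).

The direct image of $M_{S_r}$ on $\Spec\mcO$ is then $i_*P$. The map $q$ presents $S_r^{\rig}$ as the annulus $\{|y_0|\leq|x_r|\leq1\}$ over $S_{r-1}^{\rig}$. So for $X$ smooth and affine over~$\mcO$, Lemma~\ref{lem:annulus} and the induction hypothesis give
\[
(i_*P)(X)=M\bigl(X^{\rig}\times S_r^{\rig}\bigr)\simeq M\bigl((X\times S_{r-1}\times\Gm)^{\rig}\bigr)=0 .
\]
Hence $P=0$.
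\end{proof}

\subsection{The equivalence}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\xi$ is monoidal, $\RigDA_{\gr}(K)$ is a stable presentably monoidal subcategory of $\RigDA(K)$. The right adjoint of $\xi\colon\DA(k)\to\RigDA_{\gr}(K)$ is the restriction of~$\chi$. It is conservative because the image of $\xi$ generates, and it preserves colimits by Construction~\ref{cons:chi}. By Corollary~\ref{cor:chi} and Proposition~\ref{prop:purity}, the class $e=[\varpi]$ satisfies the hypothesis of Proposition~\ref{prop:criterion}. This gives the equivalence in (1) and the description of~$\xi$. The description of $\chi$ follows by passing to right adjoints.

If $K$ is algebraically closed, Proposition~\ref{prop:generation} says that the right orthogonal of $\RigDA_{\gr}(K)$ is zero. This proves~(2).
\end{proof}

\end{document}
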